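\documentclass[runningheads]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\begin{document}

\title{A Short Proof that Bend-Minimum Orthogonal Planarity Is Fixed-Parameter Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for Bend-Minimum Orthogonal Planarity}
\institute{}
\maketitle

\begin{abstract}
Minimizing the bends of a planar orthogonal drawing over all planar embeddings is NP-hard (Garg and Tamassia, 2001). Let $p$ be the number of allowed bends plus the number of vertices of degree at most two. Di Giacomo, Didimo, Liotta, Montecchiani, and Ortali (2023) solved the problem on $n$-vertex graphs in $O(2^{p\log p})\cdot n^{O(1)}$ time. We give a short proof of their theorem. It does not use spirality, and it handles series, parallel, and rigid components by one and the same flow computation. It also lowers the running time to $2^{O(p)}\cdot n^{O(1)}$.
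\end{abstract}

\section{Introduction}

In a \emph{planar orthogonal drawing} of a graph, the vertices are points and the edges are non-crossing curves made of horizontal and vertical segments. A point where an edge changes direction is a \emph{bend}. Keeping the bends few is a classical goal of graph drawing~\cite{DETT99}, formalized by \textsc{$b$-Orthogonal Planarity}: given a graph $G$ and an integer $b$, decide whether $G$ has such a drawing with at most $b$ bends. When the planar embedding is prescribed, a min-cost flow solves the problem~\cite{Tam87}. When it is not, even the case $b=0$, called \textsc{Rectilinear Planarity}, is NP-complete~\cite{GT01}.

Three parameters have received particular attention: $b$, the number $k$ of vertices of degree at most two, and the treewidth. Di Giacomo, Liotta, and Montecchiani~\cite{DLM22} proved fixed-parameter tractability for their sum, while treewidth alone gives W[1]-hardness already for $b=0$~\cite{JKK23}. Di Giacomo, Didimo, Liotta, Montecchiani, and Ortali~\cite{DDLMO23} showed that treewidth can be left out: an optimal drawing can be found in $O(2^{p\log p})\cdot n^{O(1)}$ time, where $p=k+b$.

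\medskip\noindent\textbf{Contribution.}
We give a simpler proof of the theorem of~\cite{DDLMO23}, for arbitrary graphs and with the better bound $2^{O(p)}\cdot n^{O(1)}$ (Theorem~\ref{th:general}). We rely only on Tamassia's characterization of orthogonal drawings, on the standard decompositions into blocks and triconnected components, and on min-cost flow.

The proof in~\cite{DDLMO23} describes a component by its spirality, which is defined by cases through alias vertices. From~\cite{DLV98} it imports a substitution theorem and separate procedures for the Q$^*$-, S-, and P-nodes of a normalized SPQ$^*$R-tree. It adds a four-case construction for R-nodes, a test at the root, and four kinds of angle constraints at cutvertices, each with its own change to the algorithm. We need none of this machinery. A convex-hull argument shows that every component other than an edge contains a bend or a low-degree vertex of its own. Hence we can afford to try all behaviours of the non-edge children at \emph{every} node, whatever its type, and one flow finishes the job. We describe a behaviour by the four numbers that the component contributes to Tamassia's equations, so substitution is immediate. Charging each child only for its own bends and low-degree vertices gives the single-exponential bound. The same convex-hull argument also controls the parameter when we pass to the blocks.

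Several ideas come from earlier work. From~\cite{DDLMO23} we keep the plan of a dynamic program with flows, and the observations that bends and low-degree vertices limit both the number of children and the turning of a boundary path. We prove these afresh. Our four numbers are the data of the \emph{thick edges} of Bl\"asius, Lehmann, and Rutter~\cite{BLR16}, and Lemma~\ref{le:compose} is a form of the replacement property used there and in~\cite{BKRW14}. Forbidding flat angles at cutvertices shared by two nontrivial blocks also follows~\cite{BLR16}. Chaplick et al.~\cite{CDF22} used a related scheme for upward planarity with few sources.

We do not know whether a running time of $2^{o(p)}\cdot n^{O(1)}$ is possible.

\section{Preliminaries}\label{se:prelim}

Input graphs are simple. We assume that they are planar with maximum degree at most four, and that $b\ge 0$, since all other instances can be rejected. A \emph{drawing} is always planar and orthogonal. A \emph{block} is a biconnected graph or a single edge.

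\smallskip\noindent{\bf Orthogonal Representations.}
Consider a connected plane graph with at least one edge. At a vertex of degree $d$ there are $d$ \emph{corners}, the gaps between cyclically consecutive edges. Give each corner a positive integer \emph{angle} $\alpha$, in units of $90^\circ$. The \emph{rotation} of the corner is $2-\alpha$, and the corner is \emph{flat} if $\alpha=2$. Give the two sides of each edge opposite integer \emph{rotations} $r$ and $-r$; the edge then has $|r|$ \emph{bends}. The embedding with these numbers is an \emph{(orthogonal) representation} if:
\begin{itemize}
\item[(V)] the angles at each vertex sum to $4$;
\item[(F)] the rotations of the corners and edge sides along each face sum to $4$ for an internal face, and to $-4$ for the external face.
\end{itemize}
In a drawing, the rotation of an edge side is the number of $90^\circ$ bends minus the number of $270^\circ$ bends seen from that side. Tamassia~\cite{Tam87} (see also~\cite[Ch.~5]{DETT99}) proved the following. Every drawing induces a representation with at most as many bends. Conversely, every representation is induced by a drawing with the same number of bends, which can be computed in time polynomial in the number of vertices and bends. In particular, a representation can be \emph{restricted} to any connected subgraph with an edge: draw it and erase the rest.

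\smallskip\noindent{\bf SPQR-trees.}
Let $B$ be a block and let $st$ be one of its edges. Take the SPQR-tree of $B$ with respect to an additional reference edge parallel to $st$, and omit all reference edges. The result is a rooted tree $T$ with $O(n)$ nodes, computable in linear time, with the following properties~\cite{DT96,GM00}.

Each node $\nu$ has a \emph{component} $G_\nu\subseteq B$ with two \emph{poles} $u,v$, and $G_\nu$ becomes biconnected when an edge $uv$ is added. The other vertices of $G_\nu$ are \emph{inner}, and all their edges belong to $G_\nu$. The component of the root is $B$, with poles $s,t$. The component of a leaf is a single edge. A non-leaf node $\nu$ has a \emph{skeleton} $S_\nu$, which is a path from $u$ to $v$, a bundle of at most four edges $uv$, or a triconnected graph minus its edge $uv$. Replacing the edges of $S_\nu$ by the components of the children, attached at their poles, yields $G_\nu$.

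Embeddings and representations of components and skeletons are always required to have \emph{both poles on the external face}. The external boundary then consists of one corner at each pole and of two simple paths from $u$ to $v$, the \emph{left} and the \emph{right path}, which may overlap. A skeleton has at most $4!$ embeddings. The embeddings of $G_\nu$ are exactly those obtained by choosing one for $S_\nu$ and one for the component of each child.

\section{The Biconnected Case}\label{se:bico}

A \emph{mark} of a representation is a bend or a vertex of degree at most two. Thus a representation of $G$ with at most $b$ bends has at most $p$ marks. We first observe that marks cannot be avoided.

\begin{lemma}\label{le:hull}
Every representation of a connected graph with $h\ge2$ vertices has at least $\min\{h,3\}$ marks.
\end{lemma}
\begin{proof}
Draw the representation. If the drawing lies on a line, the graph is a path and all its vertices are marks. Otherwise the convex hull has at least three extreme points. These are marks: a vertex of degree three or four has two edges leaving it in opposite directions, so every unmarked point of the drawing is interior to a segment contained in the drawing.\qed
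\end{proof}

\noindent{\bf Profiles.}
Fix a block $B$ and a tree $T$ as above. Let $H$ be a representation of a component $G_\nu$ with poles $u,v$. The \emph{weight} of $H$ is its number of marks other than the poles. The \emph{width} $w_x\in\{0,1,2,3\}$ of a pole $x$ is the sum of the internal angles at $x$, so the external angle at $x$ is $4-w_x$. Let $\lambda$ and $\rho$ be the sums of the external rotations along the left and the right path, not counting the corners at the poles. The \emph{profile} of $H$ is $(w_u,w_v,\lambda,\rho)$. Condition (F) for the external face reads
\begin{equation}\label{eq:ext}
\lambda+\rho=-w_u-w_v .
\end{equation}
For example, a single edge has a profile $(0,0,r,-r)$, and a square with adjacent poles has profile $(1,1,0,-2)$ or $(1,1,-2,0)$.

\begin{lemma}\label{le:few}
Let $\nu$ be a non-leaf node. If a representation of $G_\nu$ has weight $m$, then $m\ge1$ and $|\lambda|\le m$. Hence the representations of weight $m$ have at most $16(2m+1)\le 48^m$ different profiles.
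\end{lemma}
\begin{proof}
Since $G_\nu$ has at least three vertices, Lemma~\ref{le:hull} gives $m\ge1$. Along the left or the right path, only bends and inner vertices of degree two can contribute negative rotation, and each contributes at least $-1$. So $\lambda,\rho\ge -m$, and \eqref{eq:ext} gives $\lambda\le-\rho\le m$. Finally, $\rho$ is determined by $w_u$, $w_v$, and $\lambda$.\qed
\end{proof}

The next lemma shows that a node sees its children only through their profiles.

\begin{lemma}\label{le:compose}
Fix an embedding of $S_\nu$. The representations of $G_\nu$ with this skeleton embedding are obtained exactly by choosing a representation for each child and a positive integer angle for each corner of $S_\nu$ so that:
\begin{itemize}
\item[\rm(V$'$)] at each vertex of $S_\nu$, the angles and the widths of the incident children sum to $4$;
\item[\rm(F$'$)] the skeleton satisfies {\rm(F)} when each edge side is given, as its rotation, the value $\lambda$ or $\rho$ of the child's path on that side.
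\end{itemize}
The resulting profile depends only on these angles and on the children's profiles.
\end{lemma}
\begin{proof}
A vertex of $G_\nu$ is an inner vertex of a child or a vertex of $S_\nu$. A face of $G_\nu$ is an internal face of a child, or a face of $S_\nu$ in which every edge side has been replaced by a left or right path. For the vertices and faces of the first kind, (V) and (F) are conditions on a single child. For those of the second kind, they are (V$'$) and (F$'$). So every choice as in the statement is a representation, and every representation arises in this way from its restrictions to the children. The widths of $G_\nu$ are given by the external corners of $S_\nu$ at the poles. Its values $\lambda$ and $\rho$ are the parts of the external sum in (F$'$) along the left and the right path of $S_\nu$.\qed
\end{proof}

\noindent{\bf Testing algorithm.}
For use in Section~\ref{se:general}, we allow a set $X$ of degree-2 vertices of $B$ at which flat corners are forbidden. A representation of $G_\nu$ is \emph{valid} if its weight is at most $p$ and no inner vertex in $X$ has a flat corner. For each profile of a valid representation, the \emph{table} of $\nu$ stores one valid representation with that profile and with the fewest bends, or equivalently with the least weight. The table of a leaf is trivial. All other nodes are handled by a single rule.

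\begin{lemma}\label{le:table}
The table of a non-leaf node $\nu$ can be computed from the tables of its children in $2^{O(p)}\cdot n^{O(1)}$ time.
\end{lemma}
\begin{proof}
If $G_\nu$ has more than $p$ inner vertices of degree two, the table is empty. Otherwise, try every combination of:
\begin{itemize}
\item[(a)] an embedding of $S_\nu$;
\item[(b)] the angles $(1,3)$ or $(3,1)$ for the two corners at each non-pole vertex of $S_\nu$ that belongs to $X$;
\item[(c)] one table entry for each non-leaf child, with total weight at most $p$;
\item[(d)] a target profile that satisfies \eqref{eq:ext} and $|\lambda|\le p$.
\end{itemize}
The target widths fix the external angles at the poles. It remains to find the other angles of $S_\nu$ and the rotation $r_e$ of each leaf child $e$. These unknowns must satisfy (V$'$), condition (F$'$) for the internal faces, and two equations that prescribe $\lambda$ and $\rho$. By \eqref{eq:ext}, condition (F$'$) for the external face then follows.

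Regard the last two equations as the face equations of the left and the right half of the external face. Each unknown angle has coefficient $+1$ in one vertex equation and $-1$ in one face equation. Each $r_e$ has coefficient $+1$ in one face equation and $-1$ in another. So, as in~\cite{Tam87}, the equations express flow conservation in a network with integer supplies. An angle is an arc with lower bound $1$ and cost $0$, and $r_e$ is the net flow on two opposite arcs of cost $1$. A min-cost flow~\cite{AMO93} yields, in polynomial time, an integer solution that minimizes $\sum_e|r_e|$, if there is a solution. By Lemma~\ref{le:compose}, this is a representation of $G_\nu$ with the target profile. We discard it if its weight exceeds $p$. For each profile we keep the best representation found.

\smallskip\noindent\textsf{Correctness.}
Everything we keep is valid. Conversely, let $H$ be a valid representation of $G_\nu$. Distinct children share no edges and no inner vertices, and their inner vertices are inner in $G_\nu$. So the restrictions of $H$ to the children are valid and have total weight at most $p$. Replace the restriction to each non-leaf child by the table entry with the same profile. By Lemma~\ref{le:compose}, the result has the profile of $H$, and it has no more bends than $H$. By Lemma~\ref{le:few}, this profile occurs in (d). The result is therefore a solution for one of our combinations, and the flow for that combination is at least as good.

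\smallskip\noindent\textsf{Running time.}
There are at most $24$ choices in (a), $2^p$ in (b), and $16(2p+1)$ in (d). To list the choices in (c), first choose the weights $m_1,\dots,m_d$ of the entries. They are positive by Lemma~\ref{le:few}, so they are determined by their partial sums, which form a subset of $\{1,\dots,p\}$. This gives at most $2^p$ possibilities. The entries of a table have distinct profiles, so for given weights Lemma~\ref{le:few} leaves at most $\prod_i 48^{m_i}\le 48^p$ ways to choose the entries. In total we solve $2^{O(p)}$ flow problems.\qed
\end{proof}

We state the result for blocks in the form needed in the next section. For a biconnected input graph, take $X=\emptyset$ and $a=1$, and try every vertex $s$.

\begin{theorem}\label{th:block}
Let $B$ be a block with at most $n$ vertices, $X$ a set of degree-2 vertices of $B$, $s$ a vertex of $B$, and $a,p$ non-negative integers. Consider the representations of $B$ that have at most $p$ marks, no flat corner at a vertex of $X$, and an external corner of angle at least $a$ at $s$. In $2^{O(p)}\cdot n^{O(1)}$ time we can find one of them with the fewest bends, or report that there is none.
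\end{theorem}
\begin{proof}
For each edge $st$ at $s$, build the tree $T$ and compute its tables bottom-up by Lemma~\ref{le:table}. Keep the entries of the root tables that have at most $p$ marks, satisfy $w_s\le 4-a$, and satisfy $w_x\ne2$ for each pole $x\in X$. These entries meet the requirements, and we return one with the fewest bends. Any representation that meets the requirements has some edge $st$ on its external face, and it is valid for the root of the corresponding tree. The entry with the same profile has no more bends, and it is kept.\qed
\end{proof}

\section{The General Case}\label{se:general}

We now reduce the problem for a connected graph $G$ with at least one edge to independent instances of Theorem~\ref{th:block}. We have to check that the representations of the blocks can be glued together, and that no block needs more than $p$ marks.

\smallskip\noindent{\bf Block-cutvertex tree.}
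Root the tree of the blocks and cutvertices of $G$ at a block $B_0$. For a block $B\neq B_0$, let $c_B$ be the cutvertex above $B$. The block above $c_B$ is the \emph{parent block} of $B$, and $d_B$ denotes the degree of $c_B$ in it. Let $X$ be the set of vertices that have degree two in each of two blocks. A representation of a block $B$ \emph{fits} if it has no flat corner at a vertex of $X$ and, when $B\ne B_0$, it has an external corner of angle at least $d_B+1$ at $c_B$.

\begin{lemma}\label{le:glue}
{\rm(i)} Let $H$ be a representation of $G$ in which an edge of $B_0$ lies on the external face. Then the restriction of $H$ to each block fits and has at most as many marks as $H$.
{\rm(ii)} Fitting representations of all blocks can be combined, in polynomial time, into a representation of $G$ with the same total number of bends.
\end{lemma}
\begin{proof}
(i) Draw $H$, and let $B$ and $B'$ be blocks that share a vertex $c$. The drawing of $B'$ minus the point $c$ is connected and avoids $B$, so it lies in one face of $B$. As $B$ has no cutvertex, $c$ has only one corner in this face. The angle of that corner exceeds the degree of $c$ in $B'$. If $c\in X$, the angle is therefore $3$. If $B'$ is the parent block of $B$, the face is the external one, because $B'$ is joined to the external edge of $B_0$ by a curve in the drawing that avoids $B$. So the restrictions fit.

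A mark of the restriction to $B$ that is not a mark of $H$ is a cutvertex $c$ of $G$. Let $G_c$ be the connected component of $G-E(B)$ that contains $c$. It has at least two vertices and meets $B$ only in $c$. By Lemma~\ref{le:hull} it has a mark other than $c$, and this is a mark of $H$ outside $B$. The graphs $G_c$ are pairwise disjoint, so each mark gained by $B$ is matched by a different mark that is lost.

(ii) Start with $B_0$ and add each block after its parent block. At most one of the blocks directly below a cutvertex is not a single edge; add it before its siblings. Suppose that $B$ is next, and let $\beta$ be its external angle at $c=c_B$. We claim that the representation built so far has a corner at $c$ whose angle $\alpha$ satisfies $\alpha+\beta\ge6$. If $B$ is an edge, then $\beta=4$, and some $\alpha$ is at least $2$ because $c$ has at most three edges so far. Otherwise, the edges present at $c$ are the $d_B\le2$ edges of the parent block. They leave a corner with $\alpha=5-d_B$: this is clear if $d_B=1$, and if $d_B=2$ it holds because $c\in X$. Since $\beta\ge d_B+1$, the claim follows.

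Insert $B$ into this corner, and give the two new corners the angles $1$ and $\alpha+\beta-5$. Then (V) holds at $c$. The two new corners have total rotation $8-\alpha-\beta$, which is $4$ more than that of the two corners they replace. This cancels the rotation $-4$ of the external face of $B$, so (F) holds for the merged face. All other vertices and faces are unaffected.\qed
\end{proof}

\noindent{\bf Testing algorithm.}
It remains to try every root block.

\begin{theorem}\label{th:general}
Given an integer $b$ and an $n$-vertex graph $G$ with $k$ vertices of degree at most two, set $p=k+b$. In $2^{O(p)}\cdot n^{O(1)}$ time, and hence in $O(2^{p\log p})\cdot n^{O(1)}$ time, one can decide whether $G$ has an orthogonal representation with at most $b$ bends and, if so, compute one with the minimum number of bends.
\end{theorem}
\begin{proof}
Let $G$ first be connected with at least one edge. For each choice of $B_0$, apply Theorem~\ref{th:block} to every block $B$ with the set $X\cap V(B)$. Use $s=c_B$ and $a=d_B+1$ if $B\neq B_0$. For $B_0$, use $a=1$ and take the best result over all $s$. If every block receives a representation, combine them by Lemma~\ref{le:glue}(ii). Return the combined representation with the fewest bends if it has at most $b$ bends, and reject otherwise. This takes $O(n^2)$ applications of Theorem~\ref{th:block}.

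Suppose that a bend-minimum representation $H$ of $G$ has at most $b$ bends, and thus at most $p$ marks. Let $B_0$ contain an external edge of $H$. By Lemma~\ref{le:glue}(i), the restriction of $H$ to each block is among the representations over which Theorem~\ref{th:block} minimizes. So for this $B_0$ the algorithm finds a representation with no more bends than $H$.

For an arbitrary $G$, run the algorithm with the same $b$ and $p$ on each connected component that has an edge. The components can be drawn side by side, so their optima add up. Accept if no component is rejected and the sum is at most $b$.\qed
\end{proof}

\begin{corollary}
On $n$-vertex graphs with $k$ vertices of degree at most two, \textsc{Rectilinear Planarity} can be solved in $2^{O(k)}\cdot n^{O(1)}$ time, including the construction of a drawing without bends when there is one.
\end{corollary}

\end{document}
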